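\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cliff}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Bundles of arbitrary rank]{Bundles of arbitrary rank on curves of Clifford index 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g$ and Clifford index 3. Lange and Newstead proved Mercat's conjecture for bundles of rank 3 on $C$ when $g\le8$ or $g\ge13$. We decide the conjecture for every such curve and every rank. For $g\ge8$ it holds in all ranks. For $g=7$ it holds precisely in ranks $1,2,3,4,6,7,8,9$, and the smallest of the higher rank Clifford indices is $\frac{14}5$.
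\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge4$, and let $\Cl_n(C)$ be the Clifford index for semistable bundles of rank $n$ introduced by Lange and Newstead \cite{ln}. Mercat's conjecture \cite{m}, in the form considered here, says that $\Cl_n(C)$ equals the classical Clifford index $\Cl(C)$. It is true in all ranks when $\Cl(C)\le2$ \cite{m}, so the first case to be settled is $\Cl(C)=3$.

In this case the conjecture holds in rank 2 \cite[Proposition 3.8]{ln}. In rank 3, Lange and Newstead obtained the bound $\Cl_3(C)\ge\frac83$ in \cite{ln2}. In \cite{ln3} they proved the conjecture for $g\le8$ and $g\ge13$, leaving open the normalizations of plane septics with $9\le g\le12$. In arbitrary rank, Feyzbakhsh and Li \cite{fl} proved it for smooth plane curves, in particular for smooth septics. On the other hand, Aprodu, Farkas and Ortega \cite{afo} found a counter-example of rank 5 in genus 7.

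In this paper we decide the conjecture for all curves of Clifford index 3 and all ranks. We prove the following.
\begin{itemize}
\item If $g\ge8$ and $\Cl(C)\ge3$, then $\Cl_n(C)\ge3$ for all $n$. In particular, if $g\ge 8$ and $\Cl(C)=3$, then $\Cl_n(C)=3$ for all $n$ (Theorem \ref{main8}).
\item If $g=7$ and $\Cl(C)=3$, then $\Cl_n(C)=3$ if and only if $n\le9$ and $n\ne5$. Moreover $\Cl_n(C)\ge\frac{14}5$ for all $n$, with equality if and only if $5$ divides $n$ (Theorem \ref{main7}).
\end{itemize}

We start from two ideas which are used in \cite{ln3} and attributed there to Mercat. One is the dual span construction. The other is to use a pencil to map a bundle with many sections to the residual line bundle. In \cite{ln3} the pencil has minimal degree. We take instead a pencil of degree $g-2$, so that the residual series is a net. For a counter-example of minimal rank, the dual span of the kernel then has smaller rank, and induction applies. In genus 7 we also use Lazarsfeld--Mukai bundles on a K3 surface, in the manner of \cite{la,gl}; a related use of K3 surfaces in higher rank appears in \cite{fl}.

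Section 2 fixes notation and states the results that we quote. In Section 3 we study a counter-example of minimal rank, and in Section 4 we treat $g\ge8$. The lower bounds in genus 7 are proved in Section 5 and the counter-examples are constructed in Section 6. We end with some comments and questions.

The ground field is algebraically closed of characteristic 0; results quoted over $\mathbb C$ apply by the Lefschetz principle. We denote the canonical bundle by $K_C$, and the degree and slope of a bundle $E$ by $d_E$ and $\mu(E)$.

\section{Background}

For a vector bundle $E$ of rank $n$ on $C$, put
$$
t(E):=h^0(E)-2n,\qquad \psi(E):=5n-d_E,\qquad \gamma(E):=\mu(E)-\frac{2h^0(E)}n+2 .
$$
Thus
\begin{equation}\label{gamma}
\gamma(E)=\mu(E)-2-\frac{2t(E)}n=3-\frac{2t(E)+\psi(E)}n .
\end{equation}
The bundle $E$ \emph{contributes to} $\Cl_n(C)$ if it is semistable with $t(E)\ge0$ and $\mu(E)\le g-1$. By definition, $\Cl_n(C)$ is the minimum of $\gamma(E)$ over these bundles. We have $\Cl_1(C)=\Cl(C)$, and direct sums show that $\Cl_n(C)\le\Cl(C)$.

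In short exact sequences, $\psi$ is additive, $t$ is subadditive and $\rk\cdot\gamma$ is superadditive. Moreover $\gamma(K_C\otimes E^*)=\gamma(E)$. We write $\mu^+(E)$ and $\mu^-(E)$ for the largest and smallest slopes of the Harder--Narasimhan factors of $E$, and $E_{\min}$ for the factor of slope $\mu^-(E)$, which is a quotient of $E$. The \emph{dual span} $D(E)$ is defined by the exact sequence
$$
0\ra D(E)^*\ra H^0(E)\otimes\cO_C\ra E .
$$
We do not require $E$ to be generated. The degree of $D(E)$ is that of the subsheaf of $E$ generated by $H^0(E)$.

Let $d_r$ be the least degree of a line bundle with $h^0\ge r+1$. It is well known that $\Cl(C)\le\left[\frac{g-1}2\right]$ and
$$
\min\{\Cl(C)+2r,\ g+r-1\}\le d_r\le g+r-\left[\frac g{r+1}\right]
$$
(see \cite[Section 4]{ln}). We use the following facts freely.
\begin{itemize}
\item If $\Cl(C)\ge3$, then $g\ge7$, $d_1\ge5$, $7\le d_2\le g$ and $d_4\ge10$. A line bundle computing $d_2$ is generated, with $h^0=3$ and $h^1\ge2$.
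\item If $g=7$ and $\Cl(C)=3$, there are infinitely many line bundles of degree 5 with $h^0=2$, since the Brill--Noether number is 1. Their Serre duals compute $d_2=7$.
\end{itemize}

In genus 7 we need two further results.

\begin{prop}[Mukai \cite{mu}]\label{K3}
A curve of genus $7$ and Clifford index $3$ is a hyperplane section of a smooth K3 surface.
\end{prop}

Indeed, Mukai's theorem says that a curve of genus 7 with no $g^1_4$ is a transversal intersection $\Sigma\cap\PP^6$, where $\Sigma\subset\PP^{15}$ is the spinor tenfold. For a general $\PP^7\supset\PP^6$, the surface $\Sigma\cap\PP^7$ is smooth along $C$ by transversality and elsewhere by Bertini's theorem. It is therefore a K3 surface.

\begin{prop}[{\cite[Theorem 0.3 and Section 3]{afo}}]\label{spinor}
Let $C\subset\PP^6$ be a canonical curve of genus $7$ and Clifford index $3$, and put $U:=N^*_{C/\PP^6}\otimes K_C^2$. Then $U$ is stable of rank $5$ and degree $24$, with $h^0(U)=10$. Both $U$ and $K_C\otimes U^*$ are generated.
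\end{prop}

\section{Preliminaries}

In this section $\Cl(C)\ge3$, and $c$ is a real number with $0<c\le3$. The first lemma is a quantitative form of Mercat's lemma \cite[Lemma 3.1]{ln3}.

\begin{lem}\label{pencil}
Let $E$ be a bundle of rank $n$ which has no line subbundle with $h^0\ge2$, and let $N$ be a line bundle with $h^1(N)=2$. Then
$$
\dim\Hom(E,N)\ge n\left(h^0(N)-\gamma(E)\right).
$$
\end{lem}

\begin{proof}
Put $B:=K_C\otimes N^*$ and let $B_0\subset B$ be the subsheaf generated by $H^0(B)$. By hypothesis $h^0(B_0^*\otimes E)=0$. So the sequence
$$
0\ra B_0^*\otimes E\ra H^0(B)\otimes E\ra B_0\otimes E\ra0
$$
gives $h^0(B\otimes E)\ge2h^0(E)$. Since $\chi(B\otimes E)=d_E+n(2-h^0(N))$, we obtain
$$
\dim\Hom(E,N)=h^1(B\otimes E)\ge 2h^0(E)-d_E-2n+nh^0(N),
$$
which is the assertion.
\end{proof}

\begin{lem}\label{net}
Let $E$ be semistable of rank $n\ge2$ with $\mu(E)\le g-1$ and $\gamma(E)<c$. Suppose that
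\begin{equation}\label{hyp}
\gamma(P)\ge c\ \text{ for all semistable $P$ of rank $<n$ with } c+2\le\mu(P)\le g-1.
\end{equation}
Let $L$ be a generated line bundle with $h^0(L)=3$ and $h^1(L)\ge2$. Then there is an exact sequence
\begin{equation}\label{seq}
0\ra F\ra E\ra Q\ra0
\end{equation}
in which $\mu^+(F)<c+2$ and $Q$ is a line bundle with $d_Q\le g$ and $t(Q)\le1$. If $t(Q)=1$, then $L$ is a subsheaf of $Q$.
\end{lem}

\begin{proof}
Put $I:=[c+2,\,2g-4-c]$, an interval with centre $g-1$. By \eqref{hyp}, Serre duality and superadditivity, a bundle of rank $<n$ has $\gamma\ge c$ whenever all its Harder--Narasimhan slopes lie in $I$. We claim that, for any subbundle $0\ne P\ne E$,
\begin{equation}\label{claim}
\mu^-(P)\ge c+2\quad\Longrightarrow\quad\mu^-(E/P)>2g-4-c .
\end{equation}
Suppose $\mu^-(P)\ge c+2$. Then $\mu(E)\in I$ by semistability. Let $P'\supset P$ be the inverse image of the part of the Harder--Narasimhan filtration of $E/P$ with slopes $>2g-4-c$. If $P'\ne E$, then the slopes of $P'$ lie in $[c+2,\mu(E)]$ and those of $E/P'$ lie in $[\mu(E),2g-4-c]$. So both bundles have $\gamma\ge c$, which contradicts $\gamma(E)<c$. This proves \eqref{claim}.

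A line subbundle of $E$ with $h^0\ge2$ would have degree $\ge5\ge c+2$. By \eqref{claim} this would give
$$
d_E>c+2+(n-1)(2g-4-c)\ge n(g-1).
$$
So $E$ has no such subbundle.

Now let $Z$ be a general effective divisor of degree $h^1(L)-2$, and put $N:=L(Z)$. Then $h^1(N)=2$, $H^0(N)=H^0(L)$ and $d_N=g$. Since $\gamma(E)<3$, Lemma \ref{pencil} gives a non-zero map $E\ra N$. Let $F$ be its kernel and $Q$ its image. Then $h^0(Q)\le3$. In case of equality, $Q$ contains the subsheaf generated by $H^0(N)$, which is $L$. Finally $d_Q\le g\le 2g-4-c$. So, if $\mu^+(F)\ge c+2$, the first term of the Harder--Narasimhan filtration of $F$ contradicts \eqref{claim}.
\end{proof}

The next proof uses a standard construction for subbundles of kernel bundles (compare \cite{b}).

\begin{lem}\label{dual}
Let $j\ge0$ and suppose that every non-zero subsheaf of a bundle $E$ has $t\le-j$. Then every non-zero quotient bundle $T$ of $D(E)$ satisfies
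$$
t(T)\ge j\quad\text{and}\quad 2\rk T+j\le h^0(E).
$$
\end{lem}

\begin{proof}
Let $W\subset H^0(E)$ be the smallest subspace with $T^*\subset W\otimes\cO_C$. Then $W^*\ra H^0(T)$ is injective. Moreover $W$ generates a non-zero subsheaf of $E$ of rank at most $\dim W-\rk T$. Hence $\dim W\le2(\dim W-\rk T)-j$, that is, $\dim W\ge2\rk T+j$. Both assertions follow.
\end{proof}

\begin{lem}\label{degree}
Let $T$ be a non-zero bundle with $t(T_{\min})\ge1$. Suppose that every semistable bundle of rank $\le\rk T$ with $t\ge1$ and $\mu\le g-1$ has $\gamma\ge3$. Then $\psi(T)\le-2$.
\end{lem}

\begin{proof}
If $\mu(T_{\min})\le g-1$, then $\psi(T_{\min})\le-2$ by \eqref{gamma}. Otherwise $\mu(T_{\min})>6$ and the same inequality holds. The other Harder--Narasimhan factors have larger slope, so they have $\psi<0$.
\end{proof}

\begin{prop}\label{minimal}
Suppose that $\Cl_n(C)<c$ and that $n$ is minimal with this property. Then $n\ge2$, condition \eqref{hyp} holds, and there is a generated bundle $E$ of rank $n$ such that
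\begin{itemize}
\item[(i)] $h^0(E)=2n$ and $\gamma(E)=\mu(E)-2<c$;
\item[(ii)] every non-zero subsheaf of $E$ of rank $<n$ has $t<0$;
\item[(iii)] $E$ and $D(E)$ are semistable.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $n\ge2$. A semistable bundle of rank $<n$ and slope $\le g-1$ has either $t<0$ or $\gamma\ge c$. By \eqref{gamma}, this implies \eqref{hyp}. Applied to the Harder--Narasimhan factors, it also gives
\begin{equation}\label{small}
t(P)<0\quad\text{whenever}\quad 0<\rk P<n\ \text{ and }\ \mu^+(P)<c+2 .
\end{equation}

Let $E'$ contribute to $\Cl_n(C)$ with $\gamma(E')<c$. Apply Lemma \ref{net} to $E'$ and a line bundle computing $d_2$. By \eqref{small},
$$
0\le t(E')\le t(F)+t(Q)\le-1+1 .
$$
So $t(E')=0$ and $\mu(E')<c+2$. By \eqref{small} again, all non-zero subsheaves of $E'$ of rank $<n$ have $t<0$. Hence the subsheaf $E$ generated by $H^0(E')$ has rank $n$ and satisfies (i) and (ii).

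The bundles $E$ and $D(E)$ have rank $n$ and slope $<c+2$. All their quotient bundles have $t\ge0$, by (ii) and Lemma \ref{dual} with $j=0$. If either of them were not semistable, its last Harder--Narasimhan factor would contradict \eqref{small}.
\end{proof}

\section{Genus at least 8}

The hypothesis $g\ge8$ is needed only for the following lemma.

\begin{lem}\label{existnet}
If $\Cl(C)\ge3$ and $g\ge8$, there is a generated line bundle $L$ with $h^0(L)=3$, $h^1(L)\ge2$ and $d_L\ge8$.
\end{lem}

\begin{proof}
If $d_2\ge8$, take a line bundle computing $d_2$. Otherwise a line bundle $H$ computing $d_2=7$ maps $C$ birationally onto a plane septic, because 7 is prime. If the septic is smooth, then $g=15$, and we take $L=H^2(-p_1-p_2-p_3)$ for three non-collinear points $p_i$.

If the septic is singular, projection from a singular point gives a line bundle $A$ of degree 5 with $h^0(A)=2$. The bundle $K_C\otimes A^*$ has degree $2g-7$, and it is generated since $d_2>6$. Let $k$ be the degree of the resulting map from $C$ onto its image in $\PP^{g-5}$. Then $k$ is odd and $k(g-5)\le2g-7$. If $k>1$, it follows that $g=8$, $k=3$ and the image is a twisted cubic, which contradicts $d_1\ge5$. So the map is birational. By the general position theorem \cite[Chapter III, \S1]{acgh}, the bundle
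$$
L:=K_C\otimes A^*(-p_1-\dots-p_{g-7})
$$
is generated for general points $p_i$. It has $d_L=g$, $h^0(L)=3$ and $h^1(L)=2$.
\end{proof}

\begin{theorem}\label{main8}
Let $C$ be a curve of genus $g\ge8$ with $\Cl(C)\ge3$. Then
$$
\Cl_n(C)\ge3\quad\text{for all } n.
$$
In particular, if $\Cl(C)=3$, then $\Cl_n(C)=3$ for all $n$.
\end{theorem}

\begin{proof}
Suppose not, and take $n$ and $E$ as in Proposition \ref{minimal} with $c=3$. Then $d_E<5n$.

For $n=2$ we use the argument of Paranjape and Ramanan \cite{pr}. Since $E$ has no line subbundle with $h^0\ge2$, the kernel of $\wedge^2H^0(E)\ra H^0(\det E)$ contains no non-zero decomposable tensor. The decomposable tensors form a quadric in $\PP^5$, so the kernel has dimension $\le1$. Hence $d_E\ge d_4\ge10$, a contradiction.

Now let $n\ge3$, and consider the sequence \eqref{seq} for the bundle $L$ of Lemma \ref{existnet}. Every non-zero subsheaf of $F$ has $t\le-1$. Since $t(E)=0$, we must have $t(F)=-1$ and $t(Q)=1$. Thus
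$$
h^0(F)=2n-3\quad\text{and}\quad d_Q\ge d_L\ge8 .
$$
As $F$ has rank $n-1$, we have $\rk D(F)\ge n-2>0$. Lemma \ref{dual} with $j=1$ now shows that $\rk D(F)=n-2$ and $t(D(F)_{\min})\ge1$. In particular $H^0(F)$ generates a subsheaf of $F$ of full rank, so $d_F\ge d_{D(F)}$. By the minimality of $n$, Lemma \ref{degree} applies to $D(F)$. Therefore
$$
d_E=d_F+d_Q\ge 5(n-2)+2+8=5n,
$$
again a contradiction.
\end{proof}

Using \eqref{gamma} and Serre duality, we can restate the theorem as follows.

\begin{cor}
Suppose $g\ge8$ and $\Cl(C)\ge3$, and let $E$ be semistable of rank $n$. If $\mu(E)<5$, then $h^0(E)<2n$. If $5\le\mu(E)\le2g-7$, then $h^0(E)\le\frac12(d_E-n)$.
\end{cor}

\section{Lower bounds in genus 7}

In this section and the next, $g=7$ and $\Cl(C)=3$. Let $S\supset C$ be a K3 surface as in Proposition \ref{K3}, so that $C$ is ample and $C^2=12$. For a torsion-free sheaf $G$ on $S$ we write
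$$
r:=\rk G,\qquad d:=c_1(G)\cdot C,\qquad y:=|6r-d|,\qquad f:=2\chi(G)+r-d,
$$
or $r(G)$, $d(G)$ and so on. The slope of $G$ is $d/r$, and stability on $S$ means slope stability. Note that $f$ is additive.

\begin{lem}\label{numerical}
If $G$ is stable, then one of the following holds:
\begin{itemize}
\item[(i)] $12rf\le y^2$;
\item[(ii)] $12rf=y^2+24$, the class $c_1(G)$ is an integral multiple of $C$, the rank $r$ is prime to $6$, and $y$ is an odd multiple of $6$.
\end{itemize}
\end{lem}

\begin{proof}
Put $s:=\chi(G)-r$ and $\delta:=d^2-12c_1(G)^2$. Since $G$ is simple, Riemann--Roch and Serre duality give Mukai's inequality $2rs-c_1(G)^2=\chi(G,G)\le2$. Hence
$$
y^2-12rf=d^2-24rs\ge\delta-24 .
$$
Suppose that (i) fails, so that $\delta<24$. Choose a class $Z=\pm c_1(G)+lC$, $l\in\mathbb Z$, with $0\le Z\cdot C\le6$. We have $\delta=(Z\cdot C)^2-12Z^2$. As $Z^2$ is even, it follows that $Z^2\ge0$.

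If $Z\cdot C>0$, then $h^0(\cO_S(Z))\ge2+\frac12Z^2$. These sections restrict injectively to $C$, because $(Z-C)\cdot C<0$. Since $d_2=7$ and $d_1=5$, we get $Z^2=0$ and $Z\cdot C\ge5$. This contradicts $\delta<24$.

So $Z\cdot C=0$, and $Z=0$ by the Hodge index theorem. Write $c_1(G)=kC$. Then $y^2-12rf=24(6k^2-rs)$ is negative and at least $-24$. Therefore $rs=6k^2+1$. Since $y=6|r-2k|$, this gives (ii).
\end{proof}

\begin{lem}\label{LM}
Let $E$ be a generated semistable bundle of rank $n$ on $C$ with $h^0(E)=2n$ and $\mu^+(D(E))\le6$. There is a bundle $G$ on $S$ with an exact sequence
\begin{equation}\label{restr}
0\ra D(E)\ra G|_C\ra K_C\otimes E^*\ra0,
\end{equation}
and a filtration of $G$ whose factors $G_1,\dots,G_m$ are torsion-free and stable of non-increasing slopes, such that
\begin{itemize}
\item[(a)] $\sum r(G_i)=2n$ and $\sum f(G_i)=2\psi(E)$;
\item[(b)] the slopes of the $G_i$ lie between $\mu^-(D(E))$ and $12-\mu(E)$;
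\item[(c)] the sum of the $y(G_i)$ over the factors of slope $>6$ equals the sum over those of slope $<6$, and is at most $n(6-\mu(E))$.
\end{itemize}
\end{lem}

\begin{proof}
Define the Lazarsfeld--Mukai bundle $G$ by the exact sequence
$$
0\ra G^*\ra H^0(E)\otimes\cO_S\ra E\ra0 .
$$
It has rank $2n$ and $c_1(G)=nC$, hence slope 6. Restricting to $C$ and dualizing gives \eqref{restr}. Dualizing on $S$ gives
$$
0\ra H^0(E)^*\otimes\cO_S\ra G\ra K_C\otimes E^*\ra0 .
$$
So $\chi(G)=10n-d_E$ and $f(G)=2\psi(E)$. Refining the Harder--Narasimhan filtration of $G$, we obtain a filtration satisfying (a).

The factors are torsion-free, so the filtration restricts to a filtration of $G|_C$ by subsheaves, whose factors have ranks $r(G_i)$ and degrees $d(G_i)$. In \eqref{restr}, the quotient is semistable of slope $12-\mu(E)\ge6\ge\mu^+(D(E))$. This gives (b). It also shows that every subsheaf $P$ of $G|_C$ satisfies $d_P-6\rk P\le n(6-\mu(E))$. Since $G$ has slope 6, (c) follows.
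\end{proof}

\begin{prop}\label{bound}
$\Cl_n(C)\ge\frac{14}5$ for all $n$.
\end{prop}

\begin{proof}
Suppose not, and take $E$ as in Proposition \ref{minimal} with $c=\frac{14}5$. Write $\mu(E)=5-\epsilon$. Since $E$ is generated and non-trivial, we have $\frac15<\epsilon<5$. By Lemma \ref{LM}(a), some factor $G_i$ has $f\ge\epsilon r$. By Lemma \ref{LM}(b) and the semistability of $D(E)$, it has $y\le(1+\epsilon)r$. Hence
$$
12rf-y^2\ge(10\epsilon-\epsilon^2-1)r^2>\tfrac{24}{25}r^2 .
$$
So we are in case (ii) of Lemma \ref{numerical}, with $r<5$. This forces $r=1$ and $y\ge6$, contradicting $y\le1+\epsilon$.
\end{proof}

\begin{prop}\label{nine}
Suppose that $n\le9$ and that $E$ contributes to $\Cl_n(C)$ with $\gamma(E)<3$. Then $n=5$, $h^0(E)=10$ and $\det E\simeq K_C^2$.
\end{prop}

\begin{proof}
By \eqref{gamma} and Proposition \ref{bound}, $0<2t(E)+\psi(E)\le\frac n5$. So $n\ge5$ and
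$$
2t(E)+\psi(E)=1 .
$$
We argue by induction on $n$. The inductive hypothesis and \eqref{gamma} give \eqref{hyp} for $c=3$. Applied to Harder--Narasimhan factors, they also show that, if $0<\rk P<n$ and $\mu^+(P)<5$, then
\begin{equation}\label{ind}
t(P)\le0,\ \text{ with equality only if $\rk P=5$ and $\det P\simeq K_C^2$.}
\end{equation}

Suppose first that $t(E)\ge1$. Let $L$ be any line bundle computing $d_2=7$ and consider \eqref{seq}. By \eqref{ind}, we must have $t(F)=0$ and $t(Q)=1$. So $\det F\simeq K_C^2$ and, as $d_Q\le7$, also $Q\simeq L$. Thus $\det E\simeq K_C^2\otimes L$. This is absurd, since there are infinitely many choices for $L$.

Hence $t(E)=0$, $\psi(E)=1$ and $\mu(E)=5-\frac1n$. By \eqref{ind}, every subsheaf of $E$ has $t\le0$. So the subsheaf $E_0$ generated by $H^0(E)$ has rank $n$, and all its quotient bundles have $t\ge0$. By Lemma \ref{dual}, the quotient bundles of $D(E)$ also have $t\ge0$. Proposition \ref{bound} and \eqref{gamma} now give
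$$
\mu^-(E_0)\ge\tfrac{24}5\quad\text{and}\quad\mu^-(D(E))\ge\tfrac{24}5 .
$$
A bundle of rank $\le9$ and slope $\ge\frac{24}5$ has $\psi\le1$. Applied to $E_0$, this shows that $E_0=E$, so that $\psi(D(E))=1$. Applied to the quotients of $D(E)$, it then shows that $\mu^+(D(E))\le5$.

We can therefore use Lemma \ref{LM}. All factors satisfy $5y\le6r$, and the two sums in (c) are at most $n+1\le10$. Consider a factor with $f\ge1$. In case (i) of Lemma \ref{numerical} we would have $12r\le y^2\le10y\le12r$, and so $12r=100$, which is impossible. In case (ii) we have $y=6$, $rf=5$ and $r\ge5$, so $r=5$ and $f=1$.

Since $\sum f(G_i)=2$, there are at least two such factors. By (c), at most one of them has slope $<6$. So one has slope $\frac{36}5$, and (b) gives $\frac{36}5\le7+\frac1n$. Therefore $n=5$, there are just two factors, and $c_1(G_1)=3C$. Finally consider the map $G_1|_C\ra K_C\otimes E^*$ given by \eqref{restr}. Both bundles have rank 5 and degree 36, the second is semistable, and the kernel is contained in $D(E)$. As $\mu^+(D(E))\le5$, the map is an isomorphism. Taking determinants, we get $\det E\simeq K_C^2$.
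\end{proof}

\section{Counter-examples in genus 7}

Let $U$ be the bundle of Proposition \ref{spinor}. It has
$$
t(U)=0,\qquad \psi(U)=1,\qquad h^1(U)=16,\qquad \gamma(U)=\tfrac{14}5 .
$$
By Proposition \ref{nine}, the hypothesis on semistable bundles in Lemma \ref{degree} holds whenever $\rk T\le9$.

\begin{lem}\label{subU}
Let $P$ be a subsheaf of $U$ with $0\ne P\ne U$. Then $t(P)<0$ and $\psi(P)\ge2$. If $\rk P<5$, then $\psi(P)\ge3$.
\end{lem}

\begin{proof}
For $\rk P=5$ this is clear, as $U$ is generated. If $\rk P<5$, then $t(P)<0$ by Proposition \ref{nine}, since $\mu^+(P)<5$. Hence all quotient bundles of $U$ other than $0$ and $U$ have $t\ge1$. By Lemma \ref{degree}, they have $\psi\le-2$. So the saturation of $P$ has $\psi\ge3$, and then so does $P$.
\end{proof}

The filtration of $U^{\oplus a}$ by partial sums induces a filtration on any subsheaf $P$. Its factors, which we call the \emph{pieces} of $P$, are subsheaves of $U$. In particular, if $P\ne0$, then $\psi(P)\ge1$, with equality only if $P\simeq U$.

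\begin{prop}\label{ex14}
$\Cl_n(C)<3$ for $n=14$ and for all $n\ge19$.
\end{prop}

\begin{proof}
Let $a=3$ or $4$, and fix $p\in C$. Since $h^0(U(-p))=5$, we can choose linearly independent maps $\sigma_1,\dots,\sigma_a:\cO_C(p)\ra U$. They define a map $\sigma:\cO_C(p)\ra U^{\oplus a}$. We claim that every subbundle $P\ne U^{\oplus a}$ containing the image of $\sigma$ has $\psi(P)\ge4$.

Suppose $\psi(P)\le3$. Choose a minimal set of summands such that $P$ projects injectively to their sum; say these are the first $j$. By minimality, all $j$ pieces of $P\subset U^{\oplus j}$ are non-zero. By Lemma \ref{subU}, either $j=1$ or all of them have rank 5. In both cases $j<a$. Let $T$ be the quotient of $U^{\oplus(j+1)}$ by the saturation of the image of $P$. Then
$$
5\le\rk T\le9\quad\text{and}\quad\psi(T)\ge j+1-3\ge-1 .
$$
Since $U$ is simple and the $\sigma_i$ are independent, $\Hom(T,U)=0$. So $T_{\min}$ is a quotient of $U^{\oplus(j+1)}$ which is not a sum of copies of $U$, and therefore $\mu(T_{\min})>\frac{24}5$. Hence the kernel of $U^{\oplus(j+1)}\ra T_{\min}$ has a piece different from $0$ and $U$. By Lemma \ref{subU} this kernel has $t<0$, so $t(T_{\min})\ge1$. Now Lemma \ref{degree} gives $\psi(T)\le-2$. This contradiction proves the claim.

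Applying the claim to the saturation of the image of $\sigma$, we see that this image is a subbundle. Its quotient $E_a$ has
$$
\rk E_a=5a-1,\qquad\psi(E_a)=a-4,\qquad t(E_a)\ge1 .
$$
By the claim, every proper subbundle of $E_a$ has slope $\le5\le\mu(E_a)$. So $E_a$ is semistable. It contributes to $\Cl_{5a-1}(C)$, and $\gamma(E_a)<3$ by \eqref{gamma}. This settles $n=14$ and $n=19$. For $n>19$, take $E_4\oplus A^{\oplus(n-19)}$, where $A$ is a line bundle of degree 5 with $h^0(A)=2$. This bundle is semistable of slope 5 and has $t\ge1$.
\end{proof}

For the remaining ranks we construct bundles $E$ such that
\begin{equation}\label{good}
t(E)\ge0,\qquad\psi(E)=1,\qquad\psi(P)\ge1\ \text{ for all subsheaves } 0\ne P\subset E.
\end{equation}
Such a bundle is stable, since $\mu(P)\le5-1/\rk P$ and $\mu(E)=5-1/\rk E$. It contributes to the Clifford index of its rank and has $\gamma(E)<3$.

For bundles $Q$ and $R$, let $\Lambda(Q,R)$ be the kernel of the coboundary map
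$$
\Ext^1(Q,R)\ra\Hom(H^0(Q),H^1(R)).
$$
It consists of the extensions in which all sections of $Q$ lift, and
\begin{equation}\label{Lambda}
\dim\Lambda(Q,R)\ge-\chi(Q^*\otimes R)-h^0(Q)h^1(R).
\end{equation}
Under Serre duality, $\Lambda(Q,R)$ is the space of linear forms on $H^0(K_C\otimes R^*\otimes Q)$ which vanish on the image of $H^0(K_C\otimes R^*)\otimes H^0(Q)$.

\begin{lem}\label{split}
If $A$ is a line bundle of degree $5$ with $h^0(A)=2$, then $\Lambda(A,U)=0$.
\end{lem}

\begin{proof}
Let $0\ra U\ra E\ra A\ra0$ be a non-trivial extension in $\Lambda(A,U)$. A non-zero subsheaf of $E$ with $\psi\le0$ would meet $U$ trivially and map onto $A$, so it would split the extension. Hence $E$ satisfies \eqref{good}. As $E$ has rank 6, this contradicts Proposition \ref{nine}.
\end{proof}

\begin{prop}\label{ex11}
$\Cl_n(C)<3$ for $n=11,12,13$ and $n=16,17,18$.
\end{prop}

\begin{proof}
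Let $1\le b\le3$. Projecting a plane septic model of $C$ from a smooth point, we obtain a generated line bundle $B$ of degree 6 with $h^0(B)=h^1(B)=2$. Let $A_1,\dots,A_{b-1}$ be distinct line bundles of degree 5 with $h^0=2$. By \eqref{Lambda}, $\dim\Lambda(A_i,B)\ge5-4$. Choosing a non-zero class in each of these spaces, we get an extension
$$
0\ra B\ra Q\ra\bigoplus_{i=1}^{b-1}A_i\ra0
$$
with $d_Q=5b+1$ and $h^0(Q)=2b$, in which no $A_i$ lifts to $Q$. (For $b=1$ we have $Q=B$.)

We claim that a class $\xi\in\Lambda(Q,U)$ is zero if it restricts to zero on $B(-x)$ for some $x\in C$. Indeed, $\xi|_B$ is then a linear form on $H^0(K_C\otimes U^*\otimes B)$ which kills all sections vanishing at $x$. It also kills the image of $H^0(K_C\otimes U^*)\otimes H^0(B)$, and this image spans the fibre at $x$. So $\xi|_B=0$, and $\xi$ is pulled back from $\bigoplus A_i$. As $H^0(Q)\ra\bigoplus H^0(A_i)$ is surjective, $\xi$ comes from $\bigoplus\Lambda(A_i,U)$. This space is zero by Lemma \ref{split}, which proves the claim.

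By \eqref{Lambda}, $\dim\Lambda(Q,U)\ge(31b+5)-32b\ge2$. Two independent classes define an extension
$$
0\ra U^{\oplus2}\ra E\ra Q\ra0
$$
with $\rk E=10+b$, $t(E)=0$ and $\psi(E)=1$. Suppose $P\subset E$ is a non-zero subsheaf with $\psi(P)\le0$. Put $P':=P\cap U^{\oplus2}$ and let $P''$ be the image of $P$ in $Q$. Then $P''\ne0$ and
$$
-1\le\psi(P''\cap B)\le\psi(P'')\le-\psi(P')\le0 .
$$
If $P''\cap B=0$, then $P''$ maps isomorphically onto a subsheaf of $\bigoplus A_i$ of slope $\ge5$. This subsheaf is a sum of some of the $A_i$, which is impossible as no $A_i$ lifts. So $P''\cap B$ is a line bundle of degree $\ge5$, and it contains $B(-x)$ for some $x$. Moreover $\psi(P')\le1$, so $P'$ is zero or isomorphic to $U$. In either case it is killed by a non-zero map $U^{\oplus2}\ra U$. The push-out of $E$ along this map is a non-zero class in $\Lambda(Q,U)$ which splits over $P''$. This contradicts the claim. Hence $E$ satisfies \eqref{good}, which settles $n=10+b$.

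For $n=15+b$, fix $p\in C$. Choose a non-zero vector $u$ in the fibre $U_p$, and a vector $v\in E_p$ which is not in the fibre of $U^{\oplus2}$. Let
$$
E\oplus U\subset\widetilde E\subset(E\oplus U)(p)
$$
be the elementary transformation whose local sections have polar part at $p$ proportional to $(v,u)$. Then $t(\widetilde E)\ge0$ and $\psi(\widetilde E)=1$.

Suppose $P\subset\widetilde E$ is non-zero with $\psi(P)\le0$. The subsheaf $P_0:=P\cap(E\oplus U)$ has $\psi(P_0)\ge1$ and colength $\le1$ in $P$. So $\psi(P_0)=1$ and $P_0\ne P$. It follows that some local section of $P_0$ has value $(v,u)$ at $p$. In particular $P_0$ has non-zero image in $U$. Since $\psi(P_0)=1$, this image is $U$ and $P_0\cap E=0$. Thus $P_0$ is the graph of a map $U\ra E$ taking $u$ to $v$. However, by Lemma \ref{subU}, all quotient line bundles of $U$ have degree $\ge7$. So $\Hom(U,Q)=0$, which contradicts the choice of $v$. Hence $\widetilde E$ satisfies \eqref{good}.
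\end{proof}

We can now state the result for genus 7.

\begin{theorem}\label{main7}
Let $C$ be a curve of genus $7$ with $\Cl(C)=3$. Then
\begin{itemize}
\item[(i)] $\Cl_n(C)=3$ for $n=1,2,3,4,6,7,8,9$;
\item[(ii)] $\Cl_n(C)=\frac{14}5$ if $5$ divides $n$;
\item[(iii)] $\frac{14}5<\Cl_n(C)<3$ for all other $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{nine}. Part (ii) follows from Proposition \ref{bound}, since $\gamma(U^{\oplus a})=\frac{14}5$. In (iii), the first inequality holds by Proposition \ref{bound}, because $n\Cl_n(C)$ is an integer. The second is given by Propositions \ref{ex14} and \ref{ex11}.
\end{proof}

\section{Comments and questions}

{\bf Comment 7.1.} By Theorem \ref{main8}, the value $\Cl_3(C)=\frac83$ does not occur for any of the curves left open in \cite[Comment 9.2]{ln3}. Together with Theorem \ref{main7}, this shows that Mercat's conjecture holds in ranks 3 and 4 for all curves of Clifford index 3.\\

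{\bf Comment 7.2.} The final inequality in the proof of Theorem \ref{main8} has the form $d_E\ge5n+d_L-8$. In genus 7 we can only take $d_L=7$, and the bundle $U$ then attains equality.\\

{\bf Question 7.3.} What is the exact value of $\Cl_n(C)$ in case (iii) of Theorem \ref{main7}, and does it depend on $C$? Our results give only
$$
3-\frac1n\left[\frac n5\right]\le\Cl_n(C)\le3-\frac1n .
$$

{\bf Question 7.4.} If $\Cl(C)\ge4$ and $g\ge10$, is $\Cl_n(C)\ge4$ for all $n$? For $g=9$ this fails in rank 3 \cite[Theorem 4.3]{lmn}.

\begin{thebibliography}{99}

\bibitem{afo} M. Aprodu, G. Farkas and A. Ortega, \emph{Restricted Lazarsfeld--Mukai bundles and canonical curves}, Adv. Stud. Pure Math. 69 (2016), 303--322; arXiv:1410.0857.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{b} D. C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994), 1--34.

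\bibitem{fl} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. 27 (2021); arXiv:1810.10825.

\bibitem{gl} M. Green and R. Lazarsfeld, \emph{Special divisors on curves on a K3 surface}, Invent. Math. 89 (1987), 357--370.

\bibitem{lmn} H. Lange, V. Mercat and P. E. Newstead, \emph{On an example of Mukai}, Glasgow Math. J. 54 (2012); arXiv:1003.4007.

\bibitem{ln} H. Lange and P. E. Newstead, \emph{Clifford indices for vector bundles on curves}, in: Affine Flag Manifolds and Principal Bundles, Birkh\"auser, 2010, 165--202; arXiv:0811.4680.

\bibitem{ln2} H. Lange and P. E. Newstead, \emph{On bundles of rank 3 computing Clifford indices}, Kyoto J. Math. 53 (2013), 25--54; arXiv:1201.2333.

\bibitem{ln3} H. Lange and P. E. Newstead, \emph{Bundles of rank 3 on curves of Clifford index 3}, J. Symbolic Comput. 57 (2013), 3--18; arXiv:1211.6710.

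\bibitem{la} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem{m} V. Mercat, \emph{Clifford's theorem and higher rank vector bundles}, Internat. J. Math. 13 (2002), 785--796.

\bibitem{mu} S. Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995), 1627--1644.

\bibitem{pr} K. Paranjape and S. Ramanan, \emph{On the canonical ring of a curve}, in: Algebraic Geometry and Commutative Algebra in Honor of Masayoshi Nagata, Vol. II, Kinokuniya, 1988, 503--516.

\end{thebibliography}
\end{document}
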